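\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact conditions for the return time and recurrence density theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Wyner--Ziv and Ornstein--Weiss, the first $k$ symbols of an ergodic process of entropy $h$ reappear after $2^{hk+o(k)}$ steps. Hochman studied when this, and the corresponding statement about the density of repetitions, remains true if repetitions are sought only in prescribed windows $W_n$. He gave sufficient conditions of covering type.

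We find necessary and sufficient conditions. In $\Z^d$ the return time theorem holds along slowly growing windows exactly when they satisfy a recurrence inequality with \emph{some} power saving. The size of the saving plays no role. Repetitions are never too rare exactly when such an inequality holds uniformly in $n$. Both conditions are sufficient in every amenable group. Repetitions are never too frequent exactly when the maximal operator of the windows is bounded on $L^p$ for all $p>1$, and this equivalence holds in every amenable group.

In particular, the Ornstein--Weiss theorem along the squares is equivalent to a power saving in the Furstenberg--S\'ark\"ozy theorem. We obtain the return time and density theorems along $\lfloor j^\gamma\rfloor$ and, using two recent preprints in number theory, along the $r$-th powers and the shifted primes.
\end{abstract}
\maketitle

\section{Introduction}

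\subsection{Background}

Let $(x_i)_{i\in\Z}$ be a typical realization of a finite-valued ergodic process of entropy $h$. Wyner and Ziv \cite{WZ} and Ornstein and Weiss \cite{OW93} showed that the word $x_0\ldots x_{k-1}$ first recurs at time $2^{hk+o(k)}$. The version for $\Z^d$ is in \cite{OW02}.

Hochman \cite{Ho} asked what happens if only certain times may be inspected, and did so for processes indexed by an amenable group. He proved that at least $2^{hk-o(k)}$ inspections are always needed. He obtained the matching upper bound, and estimates on the density of repetitions, for sets of times whose translates cover the group efficiently. He also showed that the upper bound can fail for sets that are very close to intervals.

Our purpose is to determine which sets of times work. They turn out to be far more plentiful than covering arguments suggest. Here is an instance. Let $j_k$ be the least $j\ge\sqrt k$ such that $x_0\ldots x_{k-1}$ recurs at time $j^2$. We show that
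\[
\tfrac1k\log j_k\to h\quad\text{almost surely, for every ergodic process,}
\]
if and only if subsets of $[1,N]$ without square differences have size $O(N^{1-c})$ for some $c>0$. The latter bound is a case of the main result of \cite{OA1}.

\subsection{Notation and preliminaries}

Throughout, $G$ is a countably infinite amenable group. An \emph{action} is a measure preserving action of $G$ on a probability space, whose measure we call $\mu$. A \emph{process} is a random element $x$ of $\Sigma^G$, with $\Sigma$ finite, whose law $P$ is invariant under the shifts $(gx)(f)=x(fg)$. Its entropy is $h$. Logarithms are to base $2$, except in weights attached to primes. We write $x(F)$ for the restriction of $x$ to $F$, and $[a]$ for the cylinder of a pattern $a\in\Sigma^F$.

The patterns have shapes $F_k$. These form a F\o lner sequence which is tempered, that is, $|\bigcup_{j<k}F_j^{-1}F_k|\le C|F_k|$, and $\ell_k=|F_k|$ is at least $k$. In $\Z^d$, \emph{the cubes} are $F_k=[0,k)^d$. By Lindenstrauss \cite{Li}, every F\o lner sequence has a subsequence of this kind, and the pointwise ergodic and Shannon--McMillan--Breiman (SMB) theorems hold along $\{F_k\}$.

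The \emph{windows} are finite sets $1_G\in W_1\subseteq W_2\subseteq\cdots$ with $|W_n|\to\infty$. In any action they define averages
\[
\A_nf(\omega)=\frac1{|W_n|}\sum_{w\in W_n}f(w\omega).
\]
The pattern $x(F_k)$ \emph{repeats} at $w$ if $wx\in[x(F_k)]$. The repetition is \emph{disjoint} if $F_kw\cap F_k=\emptyset$.

\subsection{Return times}

Following \cite{Ho}, let $T_k(x)$ be the size of the first window in which $x(F_k)$ has a disjoint repetition, or $\infty$ if there is none. Put
\[
T_*=\liminf_k\frac{\log T_k}{\ell_k},\qquad T^*=\limsup_k\frac{\log T_k}{\ell_k}.
\]
By \cite[Theorem 1.2]{Ho}, for all windows and every ergodic process,
\begin{equation}\label{eq:Tlower}
T_*\ge h\quad\text{almost surely.}
\end{equation}
The problem is therefore to decide when $T^*\le h$.

\begin{defn}\label{def:PR}
The windows are \emph{polynomially recurrent} if for every $\delta>0$ there are $c>0$ and $n_0$ such that, for $n\ge n_0$ and every measurable set $A$ in every action,
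\[
\mu\big(A\cap\{\A_n1_A\le|W_n|^{-\delta}\}\big)\le|W_n|^{-c}.
\]
They \emph{grow slowly} if $\log|W_{n+1}|/\log|W_n|\to1$.
\end{defn}

\begin{thm}\label{thm:T}
If the windows are polynomially recurrent and grow slowly, then $T_*=T^*=h$ almost surely for every ergodic process. Conversely, if $G=\Z^d$ and this conclusion holds for the cubes, then the windows are polynomially recurrent and grow slowly.
\end{thm}

The exponent $c$ does not appear in the conclusion, and this is the main point. If one applies the definition to each of the $2^{h\ell_k}$ typical cylinders, one gets only $T^*\le h/c$. The arguments of \cite{Ho} also treat one cylinder at a time, and so they need windows with essentially no loss. For the squares, Ruzsa's construction \cite{Ru} shows that $c<0.54$ when $\delta=1$.

\subsection{Recurrence densities}

Let $V_{k,n}(x)$ be the fraction of $w\in W_n$ at which $x(F_k)$ repeats. Let $U_{k,n}(x)$ be the largest value of $|E|/|W_n|$, where $1_G\in E\subseteq W_n$, the pattern repeats at each $w\in E$, and the sets $F_kw$, $w\in E$, are pairwise disjoint. Since $|F_k^{-1}F_k|\le\ell_k^2$,
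\begin{equation}\label{eq:UV}
U_{k,n}\le V_{k,n}\le\ell_k^2U_{k,n}.
\end{equation}
The quantities studied in \cite{Ho} are
\[
U^*=\limsup_k\sup_n\frac{-\log U_{k,n}}{\ell_k},\qquad
U_*=\liminf_k\inf_n\frac{-\log(U_{k,n}-1/|W_n|)}{\ell_k}.
\]
The equality $U_*=U^*=h$ is an SMB theorem for empirical frequencies that is uniform in the window.

\begin{defn}
The windows are \emph{uniformly polynomially recurrent} if there are $C,c>0$ such that, for all $t>0$ and every set $A$ in every action,
\[
\mu\big(A\cap\{\A_n1_A\le t\text{ for some }n\}\big)\le Ct^c.
\]
\end{defn}

This clearly implies polynomial recurrence.

\begin{thm}\label{thm:Uupper}
If the windows are uniformly polynomially recurrent, then $U^*\le h$ almost surely for every ergodic process. For the cubes in $\Z^d$ the converse holds.
\end{thm}

Hochman proved $U_*\ge h$ for incompressible windows that have an interpolation sequence. In \cite[Section 5]{Ho} he asked for weaker conditions, and raised the possibility that filling, or no condition at all, might be enough. The answer is given by a single exponent.

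\begin{defn}
The \emph{critical exponent} $p(W)\in[1,\infty]$ is the infimum of those $p\ge1$ for which there is a $C$ such that, for all $t>0$ and every set $A$ in every action,
\begin{equation}\label{eq:rwt}
\mu\big(\sup_n\A_n1_A>t\big)\le Ct^{-p}\mu(A).
\end{equation}
\end{defn}

By Marcinkiewicz interpolation, $p(W)$ is also the infimum of the $p$ for which the maximal operator is bounded on $L^p$, uniformly over actions.

\begin{thm}\label{thm:Ulower}
For every ergodic process, $U_*\ge h/p(W)$ almost surely. This is sharp for every $G$ and all windows: if $1<p<p(W)$ and $\eta>0$, there are a tempered F\o lner sequence (the cubes, if $G=\Z^d$) and an ergodic process with $h>1-\eta$ and $U_*\le1/p$ almost surely.

In particular, $U_*\ge h$ holds for all ergodic processes and all $\{F_k\}$ if and only if $p(W)=1$.
\end{thm}

We will see that interpolation sequences are therefore unnecessary, and that filling is not sufficient.

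\subsection{Arithmetic windows}

Consider the following two statements, where $r\ge2$ is an integer.
\begin{itemize}
\item[(P$_r$)] There are $C,c>0$ such that $|E|\le CN^{1-c}$ whenever no two elements of $E\subseteq[1,N]$ differ by a positive $r$-th power.
\item[(Z)] There is $\Theta<1$ such that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\Theta$.
\end{itemize}
The preprint \cite{OA1} proves (P$_r$) for all $r$, and the preprint \cite{OA2} proves (Z) with $\Theta=7/8$. As these are recent, we display them as hypotheses. They are used only in the next theorem.

\begin{thm}\label{thm:arith}
Let $G=\Z$ and $W_n=W\cap[0,n]$, where $W$ is one of the sets
\begin{enumerate}
\item[(a)] $\{\lfloor j^\gamma\rfloor:j\ge0\}$, with $\gamma>1$ not an integer;
\item[(b)] $\{j^r:j\ge0\}$, given \textup{(P$_r$)};
\item[(c)] $\{0\}\cup\{p-1:p\text{ prime}\}$, given \textup{(Z)}.
\end{enumerate}
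Then $T_*=T^*=U_*=U^*=h$ almost surely for every ergodic process. Conversely, if $T^*\le h$ holds along the $r$-th powers for $F_k=[0,k)$ and every ergodic process, then \textup{(P$_r$)} is true.
\end{thm}

To prove the upper bounds we reveal the patterns at a sparse random set of sites, and replace each cylinder $[a]$ by the event that $a$ is still plausible at the origin. Entropy forces these events to be large enough for any power saving to suffice. A martingale then turns plausible repetitions into real ones. This is an ergodic relative of the container method \cite{KW,BMS,ST}. Conditioning on sparse random observations goes back at least to Montanari \cite{Mo}. We also use Kieffer's random orders \cite{Ki}, and the idea of bounding return probabilities by conditioning on the past, as in \cite{Ko}.

Section \ref{sec:examples} contains the examples, including Theorem \ref{thm:arith}, and the constructions that prove the converse statements. The upper bounds are proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}; neither depends on Section \ref{sec:examples}. Section \ref{sec:open} lists two questions.

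\section{Examples and counterexamples}\label{sec:examples}

\subsection{Windows with covering properties}

We first compare our conditions with those of \cite{Ho}. Translates $W_{n(i)}f_i$ are \emph{incremental} if $n(i)$ is nonincreasing and no $f_i$ lies in an earlier translate. The windows are \emph{$C$-filling} if every incremental family has union of size at least $C\sum|W_{n(i)}|$. They are \emph{incompressible} if incremental families have bounded multiplicity.

Suppose the windows are $C$-filling. Let $B=A\cap\{\min_{n\le n_0}\A_n1_A\le t\}$, and let $E=\{f\in F:f\omega\in B\}$ for a large F\o lner set $F$. Cover $E$ incrementally by windows in which it has density at most $t$. This gives $|E|\le(t/C)|W_{n_0}F|$, and integrating gives $\mu(B)\le t/C$. So filling windows are uniformly polynomially recurrent. The same argument, one window at a time, shows that the quasi-filling sequences of \cite{Ho} are polynomially recurrent.

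For incompressible windows, an incremental cover by windows in which $A$ has density above $t$ gives \eqref{eq:rwt} with $p=1$. Tempered F\o lner windows also have $p(W)=1$, by \cite{Li}.

Now let $W_n=[-n,n]\cup\{2,4,\ldots,2^n\}\subseteq\Z$. These windows are filling, because an incremental family remains incremental when the powers of $2$ are removed, and symmetric intervals are filling. By the strong sweeping out property of lacunary sequences \cite{ABJ}, there are sets $A$ of arbitrarily small measure with $\sup_n\A_n1_A\ge1/3$ almost everywhere. Thus $p(W)=\infty$, and by Theorem \ref{thm:Ulower} the ratio $U_*/h$ can be arbitrarily small.

Finally, let $S$ be a measure preserving transformation. The maximal ergodic theorem, applied to $t'-1_A$ with $t'\downarrow t$, gives
\begin{equation}\label{eq:hopf}
\mu\Big(A\cap\Big\{\frac1n\sum_{m=0}^{n-1}1_A\circ S^m\le t\text{ for some }n\Big\}\Big)\le t.
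\end{equation}
Applying this in each coordinate in turn shows that the windows $[0,n]^d$ are uniformly polynomially recurrent, with bound $dt^{1/d}$. Hence all four exponents equal $h$ for these windows, which are not covered by \cite{Ho}.

\subsection{Arithmetic windows at one scale}

Let $W$ be as in Theorem \ref{thm:arith}. In this subsection and the next, $L$ ranges over powers of $2$, and $c\in(0,1)$ may decrease from line to line. All constants depend only on $W$. For a measure $\sigma$ on $\Z$ write $\sigma f=\sum\sigma(m)f\circ S^m$ and $\hat\sigma(\theta)=\sum\sigma(m)e(m\theta)$, where $e(\theta)=e^{2\pi i\theta}$.

In the three cases define measures $\sigma_L$ on $W_L$, a probability density $\phi$ on $(0,1]$, and a function $\Gamma$ on $\mathbb Q/\Z$ as follows.
\begin{enumerate}
\item[(a)] $\sigma_L$ is the probability measure giving $\lfloor j^\gamma\rfloor$ weight proportional to $(1-j^\gamma/L)_+$. The density $\phi$ is proportional to $u^{1/\gamma-1}(1-u)$, and $\Gamma=1_{\{0\}}$.
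\item[(b)] $\sigma_L$ is uniform on $W_L$, $\phi(u)=\frac1ru^{1/r-1}$, and $\Gamma(a/q)=\frac1q\sum_{j=1}^qe(aj^r/q)$.
\item[(c)] $\sigma_L(p-1)=\frac2L(1-\frac{p-1}L)_+\ln p$ and $\phi(u)=2(1-u)$. The value $\Gamma(a/q)$ is the mean of $e(a(b-1)/q)$ over the units $b$ modulo $q$.
\end{enumerate}
In each case
\begin{equation}\label{eq:dom}
\sigma_Lf\le C\A_nf\qquad(f\ge0,\ L\le n<2L).
\end{equation}
Fix a sufficiently small $\kappa\in(0,1/10)$. Put $\hat\phi(y)=\int_0^1\phi(u)e(uy)\,du$ and $\psi_L(y)=\hat\phi(Ly)1_{\{|y|\le L^{\kappa-1}\}}$. The usual estimates of the circle method give, uniformly in $\theta$ and with $a/q$ in lowest terms,
\begin{equation}\label{eq:HL}
\hat\sigma_L(\theta)=\sum_{a/q:\ q\le L^\kappa}\Gamma(a/q)\psi_L(\theta-a/q)+O(L^{-c}),\qquad\Gamma(a/q)=O(q^{-\kappa}).
\end{equation}
The sources are these. In case (b) one uses Weyl's inequality, the major arc approximation and the bound for complete sums \cite[Chapters 2 and 4]{Vau}. In case (c) one uses Vinogradov's inequality on the minor arcs. On the major arcs one uses the prime number theorem in progressions with error $O(L^\Theta\ln^2L)$, which follows from (Z) and the explicit formula \cite{Da}. In case (a) the arc at $0$ is a Riemann sum. Off that arc, the sums of $e(\theta\lfloor j^\gamma\rfloor)$ over initial segments of $[0,L^{1/\gamma}]$ are $O(L^{1/\gamma-c})$. This is the minor arc estimate in Waring's problem with nonintegral exponent, obtained by expanding $e(-\theta\{y\})$ in a Fourier series and applying van der Corput's derivative tests; see \cite{De}. The weights are inserted by partial summation.

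\begin{lem}\label{lem:single}
For all $L$, $t$ and $A$ we have $\mu(A\cap\{\sigma_L1_A\le t\})=O((t+1/L)^c)$.
\end{lem}

\begin{proof}
Let $B$ be the set in question, and suppose $\beta=\mu(B)>0$. Then
\begin{equation}\label{eq:few}
\langle\sigma_L1_B,1_B\rangle\le t\beta.
\end{equation}
The spectral measure of $1_B$ has mass $\beta$ and an atom of size at least $\beta^2$ at $0$. In cases (a) and (c) the function $\phi$, extended by zero, is convex on $(0,\infty)$, so $\operatorname{Re}\hat\phi\ge0$.

(a) By \eqref{eq:HL}, the left side of \eqref{eq:few} is at least $\beta^2-O(\beta L^{-c})$. This is enough.

(b) We use Varnavides' averaging \cite{Var}. By (P$_r$) there is $K=O(\beta^{-1/c})$ such that subsets of $[1,K]$ without $r$-th power differences have size at most $\beta K/2$. So every $E\subseteq[1,K]$ contains at least $|E|-\beta K/2$ pairs with such a difference. Apply this to $E=\{i\le K:S^{im^r}\omega\in B\}$ and integrate. For every $m\ge1$ we get
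\[
\sum_{j=1}^K\mu(B\cap S^{-(jm)^r}B)\ge\beta/2.
\]
Let $M=\lfloor L^{1/r}\rfloor$ and sum over $m\le M/K$. Each product $jm$ occurs at most $K$ times. Adding the term $j=0$,
\[
\sum_{j=0}^M\mu(B\cap S^{-j^r}B)\ge\beta+\Big\lfloor\frac MK\Big\rfloor\frac\beta{2K}\ge\frac{(M+1)\beta}{2K^2}.
\]
By \eqref{eq:few}, $t\ge1/(2K^2)$, which gives the claim.

(c) We reweight the primes so that their Fourier transform has almost nonnegative real part. The idea is Green's \cite{Gr}. Let $m$ be a random profinite integer such that $m+1$ is Haar distributed among the units. Then $\Gamma(a/q)=\E\,e(am/q)$. The residues of $m$ modulo the primes $p$ are independent, with laws $\lambda_p$ uniform off $-1$. Put $\lambda_2'=\lambda_2=\delta_0$, and for odd $p$ put
\[
\lambda_p'=\tfrac1p(1+2\delta_0-\delta_1-\delta_{-1}).
\]
This is a probability measure vanishing at $-1$. So $\lambda_p'=(1+u_p)\lambda_p$, where $|u_p|\le2$ and $\E u_p(m)=0$. At nonzero frequencies, $0\le\hat\lambda_p'\le4/p$ and $|\hat\lambda_p|\le2/p$.

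For $1\le R\le L^\kappa$ let $g=\sum_d\prod_{p\mid d}u_p$, summed over squarefree $d\le R$. This is a trigonometric polynomial whose frequencies have denominators at most $R$, and whose coefficients have absolute sum at most $R^3$. Let $\Gamma'(a/q)=\E\,g(m)e(am/q)$. It vanishes unless $q$ is squarefree. In that case only the $d$ dividing $q$ contribute, and with $a/q=\sum_{p\mid q}a_p/p$ we have
\[
\Gamma'(a/q)=\sum_{d\mid q,\ d\le R}\ \prod_{p\mid d}(\hat\lambda_p'-\hat\lambda_p)(a_p)\prod_{p\mid q/d}\hat\lambda_p(a_p).
\]
For $q\le R$ this equals $\prod_{p\mid q}\hat\lambda_p'(a_p)\ge0$, and $\Gamma'(0)=1$. For every $q$ its modulus is at most $\prod_{p\mid q}(8/p)=O(q^{-1/2})$.

Expanding $g$ and using \eqref{eq:HL},
\[
\widehat{g\sigma_L}(\theta)=\sum_{a/q:\ q\le RL^\kappa}\Gamma'(a/q)\psi_L(\theta-a/q)+O(R^3L^{-c}).
\]
Here we used that these arcs are disjoint for large $L$, and that the values of $\Gamma$ omitted from \eqref{eq:HL} are $O(L^{-\kappa^2})$. Take $c\le\kappa$ and $R\le L^{c/4}$. Then the real part of $\widehat{g\sigma_L}$ is at least $-O(R^{-1/2})$ everywhere, and is $1+O(R^{-1/2})$ at $0$. Since $|g|\le R^3$, \eqref{eq:few} gives
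\[
R^3t\beta\ge\langle(g\sigma_L)1_B,1_B\rangle\ge\beta^2-O(\beta R^{-1/2}).
\]
We may assume $t\le1$, and then $R=\min(t^{-1/4},L^{c/4})$ finishes the proof.
\end{proof}

\subsection{Arithmetic windows at all scales}

To treat all scales together we factor a long average, approximately, into one fixed short average and an ordinary ergodic average. For an integer $Q\ge2$ let $q_0=Q!$, and let $L_0$ be the least power of $2$ with $L_0^\kappa\ge q_0$. Let $\nu_L$ be the law of $q_0\lfloor Lu/q_0\rfloor$, where $u$ has density $\phi$. As $\phi$ is nonincreasing, $\nu_L$ is a convex combination of Ces\`aro averages of $S^{q_0}$.

\begin{lem}\label{lem:factor}
$\big\|\sup_{L\ge L_0^2}|\sigma_Lf-\sigma_{L_0}\nu_Lf|\big\|_2=O(Q^{-c})\|f\|_2$.
\end{lem}

\begin{proof}
By Calder\'on's transference we may work in $\ell^2(\Z)$. Let $\Lambda$ be a $\tau$-separated set of $J$ frequencies. Bourgain's multifrequency inequality \cite[Section 4]{Bo} says that the maximal operator of the multipliers $1_{\{\operatorname{dist}(\theta,\Lambda)\le1/L\}}$, $L>2/\tau$, has norm $O(\log^22J)$.

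Since $\phi$ is monotone and $O(u^{\kappa-1})$, we have $\hat\phi(y)=O(|y|^{-\kappa})$. Also $\hat\phi(y)=1+O(|y|)$. Hence $\sum_L|\psi_L(y)-1_{\{|y|\le1/L\}}|^2=O(1)$. Bourgain's inequality and Plancherel's theorem now show that the maximal operator of the multipliers
\begin{equation}\label{eq:multi}
\sum_{\lambda\in\Lambda}b_\lambda\psi_L(\theta-\lambda),\quad L^{\kappa-1}<\tau/2,\qquad\text{has norm }O(\max|b_\lambda|\log^22J).
\end{equation}

Write $\theta=b/q_0+y$ with $|y|\le1/(2q_0)$. Then $\hat\nu_L(\theta)=\hat\phi(Ly)+O(q_0|y|)$. Splitting at $u=1/|Ly|$ and summing by parts also gives $\hat\nu_L(\theta)=O(|Ly|^{-\kappa})$. Moreover $\hat\sigma_{L_0}$ is bounded and $O(L_0)$-Lipschitz. So for $L\ge L_0^2$,
\[
\hat\sigma_{L_0}(\theta)\hat\nu_L(\theta)=\sum_{b\bmod q_0}\hat\sigma_{L_0}(b/q_0)\psi_L(\theta-b/q_0)+O(L^{-c}).
\]
Let $\Lambda_i$ consist of the fractions with denominator $q\in(2^{i-1},2^i]$ not dividing $q_0$. It is empty if $2^i\le Q$. By \eqref{eq:HL}, $\hat\sigma_L-\hat\sigma_{L_0}\hat\nu_L$ equals
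\[
\sum_{b\bmod q_0}(\Gamma-\hat\sigma_{L_0})(b/q_0)\psi_L(\theta-b/q_0)+\sum_{Q<2^i\le L^\kappa}\ \sum_{\lambda\in\Lambda_i}\Gamma(\lambda)\psi_L(\theta-\lambda)+O(L^{-c}),
\]
where the last incomplete block of denominators has been absorbed in the error. The coefficients of the first sum are $O(L_0^{-c})$, again by \eqref{eq:HL}. Apply \eqref{eq:multi} to that sum and to each $\Lambda_i$, which is $4^{-i}$-separated. Sum the error terms over $L$. The total is
\[
O\Big(L_0^{-c}\log^2L_0+\sum_{2^i>Q}i^22^{-\kappa i}\Big),
\]
which is bounded by a negative power of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
The windows grow slowly. We check that $p(W)=1$ and that they are uniformly polynomially recurrent.

The maximal inequality for all $p>1$ is due to Bourgain \cite{Bo} in case (b) and to Wierdl \cite{Wi} in case (c). In case (a), define $\nu_L$ with $q_0=1$. Then $\sigma_L-\nu_L$ has norm $O(L^{-c})$ on $L^2$ and $O(1)$ on $L^1$. Its norms on $L^p$ are therefore summable in $L$ for $1<p\le2$. The $\nu_L$ are dominated by the ordinary maximal operator, and $\A_n\le C\sigma_L$ for $4n\le L<8n$. So $p(W)=1$.

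Now let $t$ be small and let $B=A\cap\{\A_n1_A\le t\text{ for some }n\}$. On $A$ we have $\A_n1_A\ge1/(n+1)$. So by \eqref{eq:dom}, at each point of $B$ there is a scale $L\ge1/(2t)$ with $\sigma_L1_B\le Ct$. Fix $c$ valid in both lemmas, and put $Q=\lfloor t^{-c/4}\rfloor$ and $s=Q^{-c/4}$.

There are $O(Q^2)$ scales below $L_0^2$. By Lemma \ref{lem:single} they account for a part of $B$ of measure $O(Q^2t^c)=O(t^{c/2})$.

For the other scales let $B'=B\cap\{\nu_L1_B>s\text{ for all }L\}$. By \eqref{eq:hopf}, $\mu(B\setminus B')\le s$. By Lemma \ref{lem:single}, $\sigma_{L_0}1_{B'}>s$ on $B'$ outside a set of measure $O(s^c)$. At the remaining points,
\[
\sigma_{L_0}\nu_L1_B\ge s\,\sigma_{L_0}1_{B'}>s^2\quad\text{for all }L.
\]
Since $Ct<s^2/2$, Lemma \ref{lem:factor} shows that those among them with $\sigma_L1_B\le Ct$ for some $L\ge L_0^2$ have measure $O(Q^{-2c}s^{-4})=O(Q^{-c})$. Every contribution is bounded by a positive power of $t$, as required. Theorems \ref{thm:T}, \ref{thm:Uupper} and \ref{thm:Ulower} now give the four equalities. (For $U_*\le U^*$, note that the correction $1/|W_n|$ tends to $0$ with $n$.)

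For the converse, Theorem \ref{thm:T} shows that the $r$-th powers are polynomially recurrent. Regard a set $E\subseteq[1,N]$ without $r$-th power differences as a subset of $\Z/2N\Z$. Then $\A_N1_E=1/|W_N|$ on $E$. Definition \ref{def:PR} with $\delta=1$ gives $|E|\le2N^{1-c/r}$ for large $N$.
\end{proof}

\subsection{Processes that recur too rarely}

Here $G=\Z^d$ and the $F_k$ are the cubes. A set of subexponential measure with few returns can be written into a process at almost no cost in entropy.

\begin{lem}\label{lem:tiles}
Let $k_i\to\infty$ be even integers, $t_i>0$, and $I_i\subseteq\mathbb N$. Suppose that $A_i$ are sets in some actions such that
\[
B_i=A_i\cap\{\A_n1_{A_i}\le t_i\text{ for some }n\in I_i\}
\]
has measure $2^{-o(k_i^d)}$. Let $\eta>0$. After passing to a subsequence, there is a process $z$ with the following properties. Its alphabet consists of a blank and $2\cdot3^d$ other symbols, and $z(0)$ is blank with probability at least $1-\eta$. Almost surely, for all large $i$, $V_{k_i,n}(z)\le t_i$ for some $n\in I_i$.
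\end{lem}

\begin{proof}
We describe one stage and omit the index $i$. Take $m=\lceil k/\mu(B)\rceil$ independent copies of the random set $\{g:g\omega\in B\}$. Let $\chi(g)$ be the index of the first copy containing $g$, or $0$ if there is none. Then $P(\chi(g)=0)\le e^{-k}$. If $\chi(g)\ne0$, there is $n\in I$ with
\begin{equation}\label{eq:colour}
\#\{w\in W_n:\chi(g+w)=\chi(g)\}\le t|W_n|.
\end{equation}
Choose an integer $b=o(k)$ with $b\to\infty$ and $b^d\ge\log(m+1)$. Choose a uniformly random coset of $(k/2)\Z^d$. For each $g$ in it, place a \emph{tile} on $g+[0,b)^d$. Each cell of the tile carries a bit, and the bits spell $\chi(g)$. Each cell also carries a label in $\{-,0,+\}^d$, recording for each coordinate whether it lies on the lower face, on neither face, or on the upper face.

Make the stages independent. Pass to a subsequence along which $2\le b_i\le k_i/2$, both $b_i$ and $k_i$ increase strictly, and $((b_i+k_{i-1})/(k_i/2))^d\le\eta2^{-i}$, where $k_0=0$. Almost surely each site lies in finitely many tiles. Let $z$ show the tile of highest stage there, or a blank if there is none.

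Suppose that a cube $K$ of side $b_i$ displays the labels of a tile. Let $J$ be a tile of the highest stage that meets $K$. The labels of $J$ and $K$ agree on the box $J\cap K$. Each face of this box lies in the corresponding face of $J$ or of $K$, and hence, by the labels, in both. Thus $K=J$, and $K$ is an intact tile of stage $i$.

Let $g$ be the point of the stage $i$ coset in $[0,k_i/2)^d$. Its tile lies in $F_{k_i}$. By Borel--Cantelli, for all large $i$ we have $\chi(g)\ne0$ and no later tile meets $F_{k_i}$. If $z(F_{k_i})$ then repeats at $w$, the previous paragraph gives $\chi(g+w)=\chi(g)$. Now apply \eqref{eq:colour}.
\end{proof}

The process $z$ need not be ergodic. However, almost sure properties pass to almost every ergodic component. On a set of components of positive measure, the probability of a nonblank symbol is at most $\eta$. For these the entropy of $z$ is at most a quantity tending to $0$ with $\eta$.

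\begin{proof}[Proof of the converse in Theorem \ref{thm:Uupper}]
If the condition fails, there are $A_i$ and $t_i$ with $\mu(B_i)>i\,t_i^{1/i}$, where $I_i=\mathbb N$. In particular $t_i\to0$. Choose $k_i^d\sim\log(1/t_i)$. The lemma and \eqref{eq:UV} give ergodic processes of arbitrarily small entropy with $U^*\ge1$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm:T}]
Let $y$ be a field of independent fair bits. Suppose first that $\log|W_{n+1}|\ge(1+2\delta)\log|W_n|$ for some $\delta>0$ and infinitely many $n$. For these $n$ choose $k^d\sim(1+\delta)\log|W_n|$. By \eqref{eq:Tlower}, eventually $T_k(y)>|W_n|$, and so $T_k(y)\ge|W_{n+1}|$. Thus $T^*(y)>1$, while $y$ has entropy $1$.

Suppose next that polynomial recurrence fails. Then there are $\delta\in(0,1)$, windows $W_{n_i}$ of sizes $N_i\ge2^i$, and sets $A_i$ with $\mu(B_i)>N_i^{-1/i}$, where $I_i=\{n_i\}$ and $t_i=N_i^{-\delta}$. Choose $k_i^d\sim(1-\delta/2)\log N_i$. Take $z$ from the lemma, independent of $y$, and let $x=(y,z)$.

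For large $i$, the pattern $z(F_{k_i})$ has at most $N_i^{1-\delta}$ repetitions in $W_{n_i}$. Given $z$, each disjoint one is also a repetition for $y$ with probability $2^{-k_i^d}$. The product of these numbers is $N_i^{-\delta/2+o(1)}$, which is summable. Hence $T^*(x)\ge(1-\delta/2)^{-1}$ almost surely. For small $\eta$ this exceeds the entropy of a suitable ergodic component of $x$.
\end{proof}

\subsection{Processes that recur too often}

We return to a general $G$ and prove the sharpness statement in Theorem \ref{thm:Ulower}. Fix $1<p<p'<p(W)$ and $1<\lambda<p'/p$.

\smallskip\noindent\textbf{Step 1: amplification.} We use independent copies, in the manner of Sawyer \cite{Sa}. For arbitrarily large $K$ there are $A$ and $t<1$ with
\[
q:=\mu(\sup_n\A_n1_A>t)>Kt^{-p'}\mu(A).
\]
Let $E\subseteq G$ be the union of $\lceil\sqrt K/q\rceil$ independent copies of $\{g:g\omega\in A\}$. Its intensity $\alpha=P(1_G\in E)$ satisfies $0<\alpha\le2t^{p'}/\sqrt K$. So as $K\to\infty$ we have $\alpha\to0$, and with probability tending to $1$ there is an $n$ with
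\[
|E\cap W_n|>\alpha^{1/p'}|W_n|.
\]
Choose F\o lner sets $F$ of size $\ell\sim\lambda^{-1}\log(1/\alpha)$. In $\Z^d$ take cubes. In general take disjoint unions of right translates of F\o lner sets of size $o(\ell)$.

\smallskip\noindent\textbf{Step 2: thinning.} Fix the least $n$ as above. We may assume $v:=|E\cap W_n|\ge\ell^4$. Indeed, otherwise $E$ meets the largest window of size at most $\ell^4\alpha^{-1/p'}$, and this has probability at most $\ell^4\alpha^{1-1/p'}\to0$.

Keep each point of $E$ independently with probability $\ell^{-3}$. Then discard every kept $g$ for which $Fg$ meets $Fg'$ for another kept $g'$. The number kept in $W_n$ is binomial with mean $v\ell^{-3}\ge\ell$, and the expected number discarded is at most $v\ell^{-4}$. We obtain a stationary random set $E'$ of intensity at most $\alpha$, whose translates $Fg$ are disjoint. With probability tending to $1$, some $n$ satisfies
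\begin{equation}\label{eq:rich}
|E'\cap W_n|\ge\tfrac12\ell^{-3}\alpha^{1/p'}|W_n|\ge2\cdot2^{-\ell/p}|W_n|.
\end{equation}

\smallskip\noindent\textbf{Step 3: planting.} For each $a\in\{0,1\}^F$ take an independent copy $E_a$ of $E'$, and write $a$ on $Fg$ for every $g\in E_a$. A given site is written on with probability at most $\zeta=\ell2^\ell\alpha$, and $\ell\zeta\to0$ because $\lambda>1$.

Fix a small $\eps>0$. Choose independent stages $i=1,2,\ldots$ of this construction so that $\{F_i\}$ is tempered, $\ell_i$ increases strictly, $\ell_i\zeta_i\le\eps2^{-i}$, and \eqref{eq:rich} fails with probability at most $2^{-i}$. Start from independent fair bits $y$. Carry out the stages in order, and within a stage use a fixed order of the patterns. Later writing replaces earlier writing. Each site changes finitely often, so this defines a process $x$.

Let $a$ be the pattern on $F_i$ just before stage $i$. It is independent of the stages $j\ge i$. These stages touch $F_i$ with probability at most $\ell_i\sum_{j\ge i}\zeta_j\le2\eps2^{-i}$. Condition on $a$ and $E_a$, and take the least $n$ for which $E_a$ satisfies \eqref{eq:rich}. Each planted copy of $a$ is touched by another copy, of stage at least $i$, with probability at most $2\eps2^{-i}$. By Markov's inequality, at least half of the copies based in $W_n$ survive, except with probability $4\eps2^{-i}$.

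By Borel--Cantelli, for all large $i$ some $n$ has $U_{i,n}-1/|W_n|\ge2^{-\ell_i/p}$. Thus $U_*\le1/p$ almost surely. Pass to an ergodic component of $(x,y)$ in which this holds, $y$ is still a field of independent fair bits, and $P(x(1_G)\ne y(1_G))\le\eps$. For small $\eps$, Fano's inequality gives $h>1-\eta$. \qed

\section{Upper bounds for $T^*$ and $U^*$}\label{sec:upper}

Fix an ergodic process $x$ over $G$ and a sequence $\{F_k\}$.

\subsection{Sparse samples}

Let $\xi=(\xi_g)_{g\in G}$ be an i.i.d.\ field, independent of $x$. Each $\xi_g$ consists of a uniform variable $u_g\in[0,1]$ and, for every $k$, a Poisson process on $[0,1]$ of rate
\[
\rho_k=\ell_k^{-3},
\]
all independent. We call this Poisson process the $k$-th \emph{clock} at $g$. The shift action on the pairs $\omega=(x,\xi)$ is ergodic, since Bernoulli shifts are weakly mixing. We still write $P$ for the measure.

Let $Z_k$ be the set of sites whose $k$-th clock rings. Let $\mathcal Y_k$ be the complete $\sigma$-algebra generated by $\xi$ and the patterns $(gx)(F_k)$, $g\in Z_k$. It is $G$-invariant. The first lemma says that $\mathcal Y_k$ is of little use in guessing the pattern at the origin.

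\begin{lem}\label{lem:guess}
For every $\eta>0$ there are events $\Omega_k$, occurring for all large $k$ almost surely, such that
\[
P(\Omega_k\cap[a]\cap H)\le2^{-(h-\eta)\ell_k}P(H)\qquad(a\in\Sigma^{F_k},\ H\in\mathcal Y_k).
\]
\end{lem}

\begin{proof}
Let $D=\bigcup_{k\ge k_0}F_kZ_k$. Since $P(1_G\in D)\le\sum_{k\ge k_0}k^{-2}$, we can choose $k_0$ so that $P(1_G\in D)\log|\Sigma|<\eta$. Order $G$ by placing $D$ before its complement, and ordering each part by the values $u_g$. This order $\prec$ is an equivariant function of $\xi$.

Let $\mathcal G_g$ be generated by $\xi$ and the $x(f)$ with $f\prec g$. Let $\pi_g$ be the conditional probability, given $\mathcal G_g$, of the symbol actually seen at $g$. Then $\pi_g(\omega)=\pi_{1_G}(g\omega)$.

We have $\E(-\log\pi_{1_G})\ge h$, by Kieffer's argument \cite{Ki}. Namely, expand the entropy of $x(F_k)$ given $\xi$ by the chain rule in the order $\prec$. If $K$ is finite and $Kg\subseteq F_k$, the term at $g$ is at most the entropy of $x(1_G)$ given $\xi$ and the $x(f)$ with $f\in K$, $f\prec1_G$. Divide by $\ell_k$, let $k\to\infty$, and then let $K\uparrow G$.

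Hence $J=-1_{\{1_G\notin D\}}\log\pi_{1_G}$ is integrable, with mean greater than $h-\eta$. Put
\[
\Omega_k=\Big\{\sum_{g\in F_k}J(g\omega)\ge(h-\eta)\ell_k\Big\}
\]
for $k\ge k_0$, and $\Omega_k=\emptyset$ otherwise. By the pointwise ergodic theorem, these events eventually occur.

Let $k\ge k_0$ and condition on $\xi$. List $F_k\setminus D$ as $g_1\prec\cdots\prec g_m$, and set
\[
Y_i=1_{\{x(g_i)=a(g_i)\}}/\pi_{g_i}.
\]
Then $\E(Y_i\mid\mathcal G_{g_i})\le1$. The variables $Y_1,\ldots,Y_{i-1}$ are $\mathcal G_{g_i}$-measurable. So is $H$, because it depends only on $\xi$ and $x(D)$. Therefore $\E(1_HY_1\cdots Y_m)\le P(H)$. On $\Omega_k\cap[a]$ the product $Y_1\cdots Y_m$ is at least $2^{(h-\eta)\ell_k}$.
\end{proof}

\subsection{Containers for cylinders}

Next we attach to each pattern $a$ an event $C_a$, determined by the sample, which almost contains $[a]$. Any set of times that often visits $C_a$ must also visit $[a]$.

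\begin{lem}\label{lem:container}
Let $a\in\Sigma^{F_k}$ and $\theta\in(0,1)$. There is $C_a\in\mathcal Y_k$ such that
\begin{enumerate}
\item $P([a]\setminus C_a)\le2\theta$;
\item for all $n$ and $t>0$,
\[
P\big(\A_n1_{C_a}\ge t,\ \A_n1_{[a]}\le\theta t/8\big)\le\exp(-\rho_k\theta t|W_n|/16).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\rho=\rho_k$. For $s\in[0,1]$, let $\mathcal F_s$ be generated by the $k$-th clocks up to time $s$ and the patterns $(gx)(F_k)$ at the sites that have rung by then. We take the usual augmentation of this filtration. Each $\mathcal F_s$ is $G$-invariant and contained in $\mathcal Y_k$. Let $p_s$ be a right-continuous version of $P([a]\mid\mathcal F_s)$. Let $C_a$ be the event that $\{s:p_s\ge\theta\}$ has Lebesgue measure at least $1/2$.

For every $s$ we have $P([a]\cap\{p_s<\theta\})\le\theta$. Integrating in $s$ gives (1).

For (2), let $v$ be the number of $w\in W_n$ with $wx\in[a]$. Let $N_s$ count the rings at these sites up to time $s$. Given $x$, this is a Poisson process of rate $\rho v$, so
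\begin{equation}\label{eq:m1}
\E\,2^{N_1}e^{-\rho v}=1.
\end{equation}
The process $N_s$ is also adapted to $(\mathcal F_s)$. By invariance of $\mathcal F_s$,
\[
\Lambda_s:=\int_0^s\E(v\mid\mathcal F_u)\,du=\sum_{w\in W_n}\int_0^sp_u(w\omega)\,du.
\]
For $s<s'$, both $N_{s'}-N_s$ and $\rho(\Lambda_{s'}-\Lambda_s)$ have conditional mean $\rho(s'-s)\E(v\mid\mathcal F_s)$ given $\mathcal F_s$. Thus $\rho\Lambda_s$ is the compensator of the counting process $N_s$. Consequently $2^{-N_s}e^{\rho\Lambda_s/2}$, the stochastic exponential of $-\frac12(N_s-\rho\Lambda_s)$, is a nonnegative local martingale (see \cite{Br}). Hence
\begin{equation}\label{eq:m2}
\E\,2^{-N_1}e^{\rho\Lambda_1/2}\le1.
\end{equation}
By \eqref{eq:m1}, \eqref{eq:m2} and the Cauchy--Schwarz inequality, $\E\exp(\rho\Lambda_1/4-\rho v/2)\le1$. On the event in (2) we have $\Lambda_1\ge\theta t|W_n|/2$ and $v\le\theta t|W_n|/8$. Markov's inequality completes the proof.
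\end{proof}

\subsection{Proof of the upper bounds}

Both bounds follow from one proposition.

\begin{prop}\label{prop:transfer}
Let $\eps,c>0$. For each $k$ let $I_k$ be a set of indices $n$ with $|W_n|\ge2^{(h+3\eps)\ell_k}$. Suppose that for all large $k$ and every set $A$ in every action,
\begin{equation}\label{eq:hyp}
\mu\big(A\cap\{\A_n1_A\le2^{-\eps\ell_k}\text{ for some }n\in I_k\}\big)\le2^{-c\ell_k}.
\end{equation}
Then almost surely, for all large $k$ and all $n\in I_k$, we have $V_{k,n}>\frac18\,2^{-(h+2\eps)\ell_k}$.
\end{prop}

\begin{proof}
Let $\eta=\min(\eps,c)/3$, and take $\Omega_k$ from Lemma \ref{lem:guess}. By the SMB theorem there are sets $\Phi_k$ of at most $2^{(h+\eta)\ell_k}$ patterns such that eventually $x(F_k)\in\Phi_k$.

Fix a large $k$, and put $\ell=\ell_k$, $\theta=2^{-(h+\eps)\ell}$ and $t=2^{-\eps\ell}$. For $a\in\Phi_k$ take $C_a$ from Lemma \ref{lem:container}, and define
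\begin{align*}
H_a&=C_a\cap\{\A_n1_{C_a}\le t\text{ for some }n\in I_k\},\\
E_a&=\{\A_n1_{C_a}\ge t\text{ and }\A_n1_{[a]}\le\theta t/8\text{ for some }n\in I_k\}.
\end{align*}
If $x\in[a]$ and $V_{k,n}(x)\le\theta t/8$ for some $n\in I_k$, then one of $[a]\setminus C_a$, $[a]\cap H_a$ and $E_a$ occurs. We estimate these in turn. First,
\[
\sum_{a\in\Phi_k}P([a]\setminus C_a)\le2\cdot2^{(\eta-\eps)\ell}.
\]
Second, \eqref{eq:hyp} applied to $C_a$ gives $P(H_a)\le2^{-c\ell}$. Since $\mathcal Y_k$ is invariant, $H_a\in\mathcal Y_k$. So by Lemma \ref{lem:guess},
\[
\sum_{a\in\Phi_k}P(\Omega_k\cap[a]\cap H_a)\le2^{(h+\eta)\ell}\,2^{-(h-\eta)\ell}\,2^{-c\ell}=2^{(2\eta-c)\ell}.
\]
The entropy has cancelled here, and this is why any $c>0$ suffices. Third, distinct windows have distinct sizes, so
\[
P(E_a)\le\sum_{N\ge2^{(h+3\eps)\ell}}e^{-\rho_k\theta tN/16}\le\frac{32}{\rho_k\theta t}\exp(-\rho_k2^{\eps\ell}/16).
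\]
This remains superexponentially small after multiplication by $|\Phi_k|$. As $\ell_k\ge k$, all three totals are summable in $k$, and Borel--Cantelli finishes the proof.
\end{proof}

\begin{proof}[Proof of the direct part of Theorem \ref{thm:Uupper}]
Let $\eps>0$, and let $I_k$ consist of all $n$ with $|W_n|\ge2^{(h+3\eps)\ell_k}$. Uniform polynomial recurrence gives \eqref{eq:hyp}. For $n\in I_k$ use the proposition and \eqref{eq:UV}. For $n\notin I_k$ use $U_{k,n}\ge1/|W_n|$. Together these give $U^*\le h+3\eps$.
\end{proof}

\begin{proof}[Proof of the direct part of Theorem \ref{thm:T}]
Let $n=n(k)$ be the least index with $|W_n|\ge2^{(h+3\eps)\ell_k}$, and let $I_k=\{n\}$. By slow growth, $|W_n|\le2^{(h+4\eps)\ell_k}$ for large $k$. Definition \ref{def:PR} with $\delta=\eps/(h+4\eps)$ then gives \eqref{eq:hyp}.

By the proposition, $x(F_k)$ eventually has more than $2^{\eps\ell_k}/8$ repetitions in $W_n$. At most $\ell_k^2$ of them fail to be disjoint. So $T_k\le|W_n|$ and $T^*\le h+4\eps$. Let $\eps\to0$ and use \eqref{eq:Tlower}.
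\end{proof}

\section{The lower bound for $U_*$}\label{sec:lower}

It remains to prove that $U_*\ge h/p(W)$. We may assume $h>0$ and $p(W)<\infty$. Let $0<b<h/p(W)$. Choose $p>p(W)$ and $\eta>0$ with $pb<h-\eta$, so that \eqref{eq:rwt} holds for $p$. We keep the notation of Section \ref{sec:upper} and put $t_k=2^{-b\ell_k}$.

For $a\in\Sigma^{F_k}$ let
\[
H_a=\Big\{\sup_n\frac{\#\{w\in W_n\cap Z_k:wx\in[a]\}}{|W_n|}>\frac{\rho_kt_k}4\Big\}.
\]
This event belongs to $\mathcal Y_k$. By \eqref{eq:rwt}, $P(H_a)\le C(\rho_kt_k/4)^{-p}P([a])$. Lemma \ref{lem:guess} therefore gives
\[
\sum_aP(\Omega_k\cap[a]\cap H_a)\le C(4\ell_k^3)^p\,2^{-(h-\eta-pb)\ell_k},
\]
which is summable. Thus almost surely
\begin{equation}\label{eq:notH}
\omega\notin H_{x(F_k)}\quad\text{for all large }k.
\end{equation}

Call $k$ \emph{bad} for $x$ if $U_{k,n}(x)-1/|W_n|>t_k$ for some $n$, and take the least such $n$. Then $W_n$ contains a disjoint repetition. By \eqref{eq:Tlower}, for almost every $x$ and all large bad $k$ we have $|W_n|\ge2^{(h-\eta)\ell_k}$. So the number $v$ of repetitions in $W_n$ satisfies
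\[
v>t_k|W_n|\ge2^{(h-\eta-b)\ell_k}.
\]
Given $x$, each of these sites lies in $Z_k$ independently, with probability $1-e^{-\rho_k}\ge\rho_k/2$. By Chebyshev's inequality, more than $\rho_kv/4$ of them do, except with conditional probability at most $8/(\rho_kv)$. This is summable over the bad $k$. Hence almost surely $\omega\in H_{x(F_k)}$ for all large bad $k$.

Comparing with \eqref{eq:notH}, there are almost surely only finitely many bad $k$. So $U_*\ge b$, and letting $b\uparrow h/p(W)$ completes the proof of Theorem \ref{thm:Ulower}. \qed

\section{Open questions}\label{sec:open}

We have proved the converses in Theorems \ref{thm:T} and \ref{thm:Uupper} only for $\Z^d$. Lemma \ref{lem:tiles} uses commutativity when it compares the colours at $g$ and $g+w$. In a general group this step replaces the window by a conjugate.

\begin{question}
Are the conditions of Theorems \ref{thm:T} and \ref{thm:Uupper} necessary in every amenable group, if the conclusions are required for all tempered F\o lner sequences?
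\end{question}

The power saving of \cite{OA1} applies to every intersective polynomial. Our passage from one return to many, in Lemma \ref{lem:single}, uses the dilation invariance of the $r$-th powers.

\begin{question}
Are the values of every intersective polynomial polynomially recurrent? Equivalently, does the return time theorem hold along them?
\end{question}

\end{document}
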